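\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ms}{\widetilde{\mathcal{M}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{Lower Bounds for Private Estimation of Gaussian Covariance Matrices via Random Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
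We give a short, self-contained proof of the theorem of Portella and Harvey that $\Omega(d^2/\eps\alpha)$ samples are needed to estimate a $d$-dimensional Gaussian covariance matrix to Frobenius error $\alpha$ under $(\eps,\delta)$-differential privacy. The hard instance is a random rotation of a fixed matrix with eigenvalues $1$ and $2$. The fingerprinting lemma then amounts to differentiating a plane rotation, and no random matrix theory or tail bound is needed. The proof also allows $\delta$ to be as large as $d/(6n)$ and $\alpha$ to be arbitrarily small.
\end{abstract}

\noindent\textbf{Keywords:} Differential privacy, fingerprinting, rotation invariance, lower bounds, covariance estimation

\section{Introduction}

Differential privacy (DP) limits how much the output of an algorithm may depend on any one record \citep{DMNS06}. A basic question is how many extra samples this costs in statistical estimation, and the covariance matrix of a Gaussian is a standard test case.

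Suppose the $d\times d$ covariance matrix has eigenvalues of constant order. Then Frobenius error $\alpha$ is achievable under $(\eps,\delta)$-DP with $n=\tilde O(d^2/\alpha^2+d^2/\eps\alpha+\log(1/\delta)/\eps)$ samples \citep{AAK21}. The middle term was shown to be necessary in three steps.
\begin{itemize}
\item \citet{KMS22} treated $\alpha=O(1)$ and $\delta=\tilde O(1/n)$.
\item \citet{Nar23} reached $\alpha=O(\sqrt d)$, up to logarithmic factors, for $\delta\le \eps^2/d^2$.
\item \citet[Theorem~1.1]{PH24} covered both regimes. They showed that there is a distribution of $\Sigma$ under which $n=\Omega(d^2/\eps\alpha)$ whenever
\begin{equation}\label{eq:PH}
\eps\in(0,1),\qquad \delta\le\frac{1}{3n\ln(en)},\qquad 2^{-d}\le\alpha\le\frac{\sqrt d}{15}.
\end{equation}
Here $\alpha^2$ is the expected squared Frobenius error, conditioned on all eigenvalues of $\Sigma$ lying in $[0.09,10]$.
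\end{itemize}
The proof of the last result takes $\Sigma$ to be a Wishart matrix and applies the score attack of \citet{CWZ23}. It needs the Stein-Haff identity \citep{Haff79} and a verification of its boundary conditions. It also uses inverse Wishart moments, the Fisher information matrix of the Gaussian family, and tail bounds for $\chi^2$ variables and for the extreme eigenvalues and condition number of $\Sigma$. We show that all of these can be avoided.

\subsection{Our contributions}

For $d\ge2$, let $p=\lfloor d/2\rfloor$ and $q=\lceil d/2\rceil$, and define
\begin{equation}\label{eq:prior}
\Lambda=\diag(2I_p,\,I_q),\qquad \Sigma=U\Lambda U^\T,
\end{equation}
where $U$ is a uniformly random (Haar distributed) $d\times d$ orthogonal matrix. Given $\Sigma$, let $X\in\R^{d\times n}$ have i.i.d.\ $\cN(0,\Sigma)$ columns. The error $\alpha$ of a mechanism $\cM$ is defined by $\alpha^2=\E\norm{\cM(X)-\Sigma}_F^2$.

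\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge2$, and let $\cM\colon(\R^d)^n\to\R^{d\times d}$ be $(\eps,\delta)$-DP with $\eps\in(0,1]$ and $\delta\le d/(6n)$. If its error under \eqref{eq:prior} satisfies $\alpha\le\sqrt d/6$, then
\[
n~\ge~\frac{d^2}{16\,\eps\alpha}.
\]
\end{theorem}

This contains the theorem of Portella and Harvey. The eigenvalues of our $\Sigma$ always lie in $[0.09,10]$, so their conditioning has no effect and the two definitions of $\alpha$ agree. For $d\ge2$ the conditions \eqref{eq:PH} imply ours, since $1/(3n\ln(en))\le 1/(3n)\le d/(6n)$. For $d=1$ no $\alpha$ satisfies \eqref{eq:PH}. As in their work, the distribution of $\Sigma$ depends only on $d$, and $\cM$ need only be measurable.

Theorem~\ref{thm:main} is also somewhat stronger. It drops the condition $\alpha\ge2^{-d}$, and it enlarges the range of $\delta$ by a factor of order $d\ln(en)$. Appendix~\ref{app:delta} shows that only a constant factor more is possible.

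Two choices make the proof short. First, we randomize the eigenvectors of $\Sigma$ and keep its eigenvalues fixed. There are then no ill-conditioned matrices to discard and no boundary terms to control. Second, we apply privacy \emph{conditionally on the data}. The correlation statistic is then a bounded function of the output, so it never has to be truncated.

\subsection{Related Work}

\paragraph{Covariance Matrix Estimation.}
Private algorithms for this problem include those of \citet{KLSU19}, \citet{AAK21} and \citet{HKMN23}. On the side of lower bounds, \citet{Nar23} uses the conjugacy of an inverse Wishart prior, and \citet{KPST26} adapt his argument to sparse matrices. We know of no earlier proof for the whole range \eqref{eq:PH} other than that of \citet{PH24}, which is the work closest to ours.

\paragraph{Fingerprinting Techniques.}
Like the three lower bounds above, ours compares two estimates of the correlation between the output and the samples. This method goes back to \citet{BUV18} and \citet{DSSUV15}. Our statistic is the score attack statistic of \citet{CWZ23} with two diagonal blocks removed. Lemma~\ref{lem:dp} is a standard consequence of DP, and variants of it appear in \citet{SU17}, \citet{KLSU19} and \citet{Nar23}.

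\paragraph{Rotation-Invariant Priors.}
Making an estimator equivariant by averaging over a group is a classical device \citep{Eaton89}. \citet{Wahl20,Wahl21} combines Haar priors with differentiation along rotations to obtain van Trees inequalities for non-private principal component analysis. Our Lemma~\ref{lem:rotation} is an identity of the same kind, used here as a fingerprinting lemma. Related instances occur in lower bounds for other private tasks. \citet{GLSUZ26} take a uniformly random projection as the covariance in mean estimation, and \citet{MYE26} use two Gaussian blocks with unknown cross-covariance for sampling. We use no result of these papers.

\subsection{Notation}

We write $\iprod{\cdot}{\cdot}$ and $\norm{\cdot}_F$ for the Frobenius inner product and norm, $\norm{\cdot}$ for the Euclidean norm, and $y(j)$ for the $j$-th coordinate of a vector $y$. A dataset is a $d\times n$ matrix, and two datasets are \emph{neighbors} if they differ in at most one column. A mechanism $\cM$ is $(\eps,\delta)$-DP if $\Pr[\cM(Z)\in E]\le e^\eps\Pr[\cM(Z')\in E]+\delta$ for all neighbors $Z,Z'$ and all measurable $E$. Throughout, we set
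\[
s=\sqrt{pq},\qquad \cK=\{S\in\R^{d\times d}: S=S^\T,\ I\preceq S\preceq 2I\}.
\]

\section{DP Lower Bounds via Symmetrization}

A fingerprinting argument plays accuracy against privacy. An accurate estimate of an unknown parameter must correlate with the samples. A private estimate correlates with each sample hardly more than it would with a fresh one. Both can hold only if there are many samples.

\subsection{Proof Overview}

We first absorb the random rotation $U$ into the mechanism. This leaves an equivariant mechanism running on samples with the \emph{fixed} covariance $\Lambda$. We then bound its total correlation with the samples in two ways.
\begin{itemize}
\item \emph{From below} (Lemma~\ref{lem:lower}): each of the $pq$ coordinate planes that mix the two eigenspaces of $\Lambda$ contributes about $1$, for a total of order $d^2$.
\item \emph{From above} (Lemma~\ref{lem:upper}): each of the $n$ samples contributes at most $\eps\alpha+\delta s$.
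\end{itemize}

\subsection{Distribution on $\Sigma$}

From now on, $\cM$ is as in Theorem~\ref{thm:main}, and $Y$ is a random dataset with i.i.d.\ columns $y_1,\dots,y_n\sim\cN(0,\Lambda)$.

\paragraph{The Symmetrized Mechanism.}
Let $\Pi$ be the projection, in Frobenius norm, onto the closed convex set $\cK$. On input $Z$, the mechanism $\Ms$ draws a uniformly random orthogonal matrix $U$ and returns
\[
\Ms(Z)=U^\T\,\Pi\big(\cM(UZ)\big)\,U~\in~\cK .
\]
For a fixed dataset $Z$, let $F(Z)=\E[\Ms(Z)]\in\cK$ be its mean output.

\begin{lemma}\label{lem:sym}
The mechanism $\Ms$ is $(\eps,\delta)$-DP and satisfies $\E\norm{\Ms(Y)-\Lambda}_F^2\le\alpha^2$. Moreover, $F(RZ)=RF(Z)R^\T$ for every dataset $Z$ and every orthogonal matrix $R$.
\end{lemma}

\begin{proof}
For fixed $U$, the map $Z\mapsto UZ$ takes neighbors to neighbors, and DP survives post-processing and averaging over $U$. Next, $(U\Lambda U^\T,UY)$ has the same law as $(\Sigma,X)$. Since $\Sigma\in\cK$ and $\Pi$ does not increase distances,
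\[
\E\norm{\Ms(Y)-\Lambda}_F^2=\E\norm{\Pi(\cM(X))-\Sigma}_F^2\le\alpha^2 .
\]
Finally, $\Ms(RZ)=R\,\big[V^\T\,\Pi(\cM(VZ))\,V\big]\,R^\T$ with $V=UR$, and $V$ has the same law as $U$.
\end{proof}

\paragraph{The Correlation Statistic.}
For $y\in\R^d$ and $S\in\cK$, define
\begin{equation}\label{eq:stat}
\cA(y,S)=\frac12\sum_{j\le p<k}S_{jk}\,y(j)\,y(k),
\end{equation}
where the sum runs over the $pq$ pairs with $1\le j\le p<k\le d$. The next two lemmas are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{lemma}[Main Lower Bound]\label{lem:lower}
We have $\sum_{i=1}^n\E\big[\cA(y_i,\Ms(Y))\big]\ge s^2-\alpha s\sqrt d$.
\end{lemma}

\begin{lemma}[Main Upper Bound]\label{lem:upper}
For each $i$, we have $\E\big[\cA(y_i,\Ms(Y))\big]\le\eps\alpha+\delta s$.
\end{lemma}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $n\eps\alpha\ge s\,(s-\alpha\sqrt d-n\delta)$. By hypothesis, $\alpha\sqrt d+n\delta\le d/3$. Also $s^2=\lfloor d^2/4\rfloor\ge 2d^2/9$ for all $d\ge2$. Therefore
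\[
n\eps\alpha~\ge~\frac{\sqrt2\,d}{3}\cdot\frac{(\sqrt2-1)\,d}{3}~=~\frac{2-\sqrt2}{9}\,d^2~\ge~\frac{d^2}{16}.\qedhere
\]
\end{proof}

\section{Lower Bound on the Correlation Statistics via Plane Rotations}\label{sec:lower}

If we rotate the data slightly in a coordinate plane, an equivariant estimate rotates with it. The same rotation can be viewed as a change in the density of the data. Comparing the two views gives the fingerprinting lemma.

\begin{lemma}\label{lem:rotation}
For all $j\le p<k$,
\[
\E\big[F(Y)_{jj}-F(Y)_{kk}\big]=\frac12\sum_{i=1}^n\E\big[F(Y)_{jk}\,y_i(j)\,y_i(k)\big].
\]
\end{lemma}

\begin{proof}
Let $R_t$ act as $\left(\begin{smallmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{smallmatrix}\right)$ on coordinates $(j,k)$ and fix all other coordinates. We compute the derivative at $0$ of $h(t)=\E[F(R_tY)_{jk}]$ in two ways.

By Lemma~\ref{lem:sym}, $F(R_tY)=R_tF(Y)R_t^\T$. Since $F(Y)$ is symmetric,
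\[
h(t)=\sin t\cos t\cdot\E\big[F(Y)_{jj}-F(Y)_{kk}\big]+\cos 2t\cdot\E\big[F(Y)_{jk}\big].
\]
So $h'(0)$ is the left-hand side of the claim.

On the other hand, $h(t)=\int F(Z)_{jk}\,\varphi(R_t^\T Z)\,dZ$, where $\varphi$ is the density of $Y$. Let $z_1,\dots,z_n$ be the columns of $Z$. As $\Lambda_{jj}=2$ and $\Lambda_{kk}=1$, the part of $\ln\varphi(R_t^\T Z)$ that depends on $t$ is
\[
-\sum_{i=1}^n\Big[\tfrac14\big(z_i(j)\cos t+z_i(k)\sin t\big)^2+\tfrac12\big(z_i(k)\cos t-z_i(j)\sin t\big)^2\Big].
\]
Its derivative at $t=0$ is $\frac12\sum_i z_i(j)z_i(k)$. We may differentiate under the integral, because $F$ is bounded and $\abs{\partial_t\varphi(R_t^\T Z)}\le C\norm{Z}_F^2\,e^{-\norm{Z}_F^2/4}$ for a constant $C$ independent of $t$ and $Z$. So $h'(0)$ is also the right-hand side of the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Sum Lemma~\ref{lem:rotation} over all pairs $j\le p<k$, and recall that $F(Y)=\E[\Ms(Y)\mid Y]$. Each $j$ occurs in $q$ pairs and each $k$ in $p$ pairs. Thus, with $H=\diag(qI_p,\,-pI_q)$,
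\[
\sum_{i=1}^n\E\big[\cA(y_i,\Ms(Y))\big]=\E\iprod{H}{\Ms(Y)}=\iprod{H}{\Lambda}+\E\iprod{H}{\Ms(Y)-\Lambda}.
\]
We have $\iprod{H}{\Lambda}=2pq-pq=s^2$ and $\norm{H}_F^2=pq^2+qp^2=s^2d$. By Cauchy-Schwarz and Lemma~\ref{lem:sym}, the last term is at least $-\alpha s\sqrt d$.
\end{proof}

\section{Upper Bound on the Correlation Statistics}\label{sec:upper}

Privacy enters only through the following inequality for bounded functions.

\begin{lemma}\label{lem:dp}
Let $S$ and $S'$ be the outputs of $\Ms$ on two fixed neighbors, and let $f\colon\cK\to[-w,w]$ be measurable. Then $\E f(S)\le\E f(S')+2\eps\E\abs{f(S')}+2\delta w$.
\end{lemma}

\begin{proof}
Since $\eps\le1$, we have $e^\eps\le1+2\eps$ and $e^{-\eps}\ge1-2\eps$. So for every $t$, privacy gives
\begin{align*}
\Pr[f(S)>t]&\le(1+2\eps)\Pr[f(S')>t]+\delta,\\
\Pr[f(S)<-t]&\ge(1-2\eps)\Pr[f(S')<-t]-\delta .
\end{align*}
Subtract the second line from the first and integrate over $t\in[0,w]$.
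\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Write $y_i=(u,v)$ with $u\in\R^p$ and $v\in\R^q$. For $S\in\cK$ we have $\cA(y_i,S)=\frac12u^\T Bv$, where $B$ is the upper right $p\times q$ block of $S$. This is also a block of $S-\frac32I$, so its operator norm is at most $\frac12$. Hence
\[
\abs{\cA(y_i,S)}\le w:=\tfrac14\norm{u}\norm{v}\quad\text{for all }S\in\cK,
\qquad\text{and}\qquad
\E w\le\tfrac14\sqrt{2p}\,\sqrt{q}\le\frac s2 .
\]
Obtain $Y'$ from $Y$ by replacing $y_i$ with an independent copy, and let $S'=\Ms(Y')$. Condition on $Y$ and $Y'$, which fixes $w$, and apply Lemma~\ref{lem:dp} to $f=\cA(y_i,\cdot)$. Averaging over $Y$ and $Y'$ then gives
\begin{equation}\label{eq:compare}
\E\big[\cA(y_i,\Ms(Y))\big]\le\E\big[\cA(y_i,S')\big]+2\eps\E\abs{\cA(y_i,S')}+\delta s .
\end{equation}
Now $y_i$ is independent of $S'$. The products $y_i(j)y_i(k)$ with $j\le p<k$ are uncorrelated, with mean $0$ and variance $2$. So \eqref{eq:stat} gives $\E[\cA(y_i,S')]=0$ and
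\[
\E\big[\cA(y_i,S')^2\big]=\frac12\,\E\sum_{j\le p<k}(S'_{jk})^2\le\frac14\,\E\norm{S'-\Lambda}_F^2\le\frac{\alpha^2}{4}.
\]
The first inequality holds because $S'$ is symmetric and $\Lambda$ is diagonal. The second is Lemma~\ref{lem:sym}, as $Y'$ has the law of $Y$. Thus $\E\abs{\cA(y_i,S')}\le\alpha/2$, and the right-hand side of \eqref{eq:compare} is at most $\eps\alpha+\delta s$.
\end{proof}

\appendix

\section{The Range of $\delta$}\label{app:delta}

This appendix is not needed for the proof. It shows that Theorem~\ref{thm:main} becomes false if $\delta\le d/(6n)$ is replaced by $\delta\le216\,d/n$.

Let $m=216\,d$ and $n\ge m$. Consider the mechanism that picks a uniformly random set of $m$ columns and outputs the average of $xx^\T$ over them. A given column is picked with probability $m/n$, so this mechanism is $(\eps,m/n)$-DP for every $\eps>0$. For every $\Sigma\in\cK$, its expected squared error is
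\[
\frac{(\Tr\Sigma)^2+\norm{\Sigma}_F^2}{m}\le\frac{4d^2+4d}{m}\le\frac{6d^2}{m}=\frac{d}{36}.
\]
Hence $\alpha\le\sqrt d/6$. Neither $n$ nor $\alpha$ depends on $\eps$, so the bound $n=\Omega(d^2/\eps\alpha)$ fails as $\eps\to0$.

\begin{thebibliography}{99}\small

\bibitem[Aden-Ali et~al.(2021)]{AAK21}
I.~Aden-Ali, H.~Ashtiani, and G.~Kamath. On the sample complexity of privately learning unbounded high-dimensional Gaussians. In \emph{ALT}, 2021.

\bibitem[Bun et~al.(2018)]{BUV18}
M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. \emph{SIAM Journal on Computing}, 47(5), 2018.

\bibitem[Cai et~al.(2023)]{CWZ23}
T.~T. Cai, Y.~Wang, and L.~Zhang. Score attack: A lower bound technique for optimal differentially private learning. arXiv:2303.07152, 2023.

\bibitem[Dwork et~al.(2006)]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

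\bibitem[Dwork et~al.(2015)]{DSSUV15}
C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. In \emph{FOCS}, 2015.

\bibitem[Eaton(1989)]{Eaton89}
M.~L. Eaton. \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, 1989.

\bibitem[Gaucher et~al.(2026)]{GLSUZ26}
R.~Gaucher, E.~Linder, A.~Smith, J.~Ullman, and L.~Zakynthinou. Dimension-free private mean estimation is impossible without the covariance. arXiv:2611.06615, 2026.

\bibitem[Haff(1979)]{Haff79}
L.~R. Haff. An identity for the Wishart distribution with applications. \emph{Journal of Multivariate Analysis}, 9(4), 1979.

\bibitem[Hopkins et~al.(2023)]{HKMN23}
S.~B. Hopkins, G.~Kamath, M.~Majid, and S.~Narayanan. Robustness implies privacy in statistical estimation. In \emph{STOC}, 2023.

\bibitem[Kamath et~al.(2019)]{KLSU19}
G.~Kamath, J.~Li, V.~Singhal, and J.~Ullman. Privately learning high-dimensional distributions. In \emph{COLT}, 2019.

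\bibitem[Kamath et~al.(2022)]{KMS22}
G.~Kamath, A.~Mouzakis, and V.~Singhal. New lower bounds for private estimation and a generalized fingerprinting lemma. In \emph{NeurIPS}, 2022.

\bibitem[Kumar et~al.(2026)]{KPST26}
S.~Kumar, S.~Pandey, P.~Sarkar, and K.~Tian. On the curse of dimensionality in private sparse covariance estimation and PCA. In \emph{COLT}, 2026. arXiv:2606.21951.

\bibitem[Narayanan(2023)]{Nar23}
S.~Narayanan. Better and simpler lower bounds for differentially private statistical estimation. arXiv:2310.06289, 2023.

\bibitem[Portella and Harvey(2024)]{PH24}
V.~S. Portella and N.~J.~A. Harvey. Lower bounds for private estimation of Gaussian covariance matrices under all reasonable parameter regimes. arXiv:2404.17714, April 2024. Conference version in \emph{COLT}, PMLR 291:4640--4667, 2025.

\bibitem[Steinke and Ullman(2017)]{SU17}
T.~Steinke and J.~Ullman. Tight lower bounds for differentially private selection. In \emph{FOCS}, 2017.

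\bibitem[Wahl(2020)]{Wahl20}
M.~Wahl. Lower bounds for invariant statistical models with applications to principal component analysis. arXiv:2005.06869, 2020.

\bibitem[Wahl(2021)]{Wahl21}
M.~Wahl. Van Trees inequality, group equivariance, and estimation of principal subspaces. arXiv:2107.08723, 2021.

\bibitem[Zare~Moayedi et~al.(2026)]{MYE26}
R.~Zare Moayedi, M.~H. Yassaee, and J.~B. Ebrahimi. Optimal private Gaussian multi-sampling. arXiv:2611.30146, 2026.

\end{thebibliography}

\end{document}
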